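# Hall algebras of weighted projective lines realize ıquantum loop algebras faithfully in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Ruan constructed a homomorphism from the quasi-split ıquantum loop algebra of a star-shaped graph to the ıHall algebra of a weighted projective line, and conjectured that it is injective. We prove this for every star-shaped graph, including all wild types. We also remove their restriction that a nontrivial involution fix at most two branches. The same method shows that the Dou–Jiang–Xiao map from the quantum loop algebra onto the double composition algebra is always an isomorphism. The main step is algebraic: a homomorphism out of an ıquantum loop algebra is injective as soon as it is injective on the ring of loop Cartan generators.

## 1. Introduction

Let Γ be a star-shaped graph with centre ⋆ and $t\ge2$ branches. The $r$-th branch has vertices $[r,1],\dots,[r,p_r-1]$, with $[r,1]$ adjacent to ⋆. Let $\mathfrak g$ be the Kac–Moody algebra of Γ. Let τ be an involution of Γ fixing ⋆, possibly the identity. Write $U^\imath_v(\Gamma,\tau)$ for the ıquantum loop algebra, recalled in §2. Let $\mathbb X$ be a weighted projective line over $\mathbb F_q$ with weights $p_1,\dots,p_t$, and put $v=\sqrt q$.

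### Previous results

Suppose that τ lifts to an $\mathbb F_q$-linear involution ϱ of $\operatorname{coh}\mathbb X$, with $q$ odd if $\varrho\ne\mathrm{id}$. Lu and Ruan constructed a homomorphism to the ıHall algebra,
$$\Omega:U^\imath_v(\Gamma,\tau)\longrightarrow{}^\imath\mathcal H(\mathbb X,\varrho).$$
This is [LR1] in the split case and [LR3, Theorem G] in general. A nontrivial τ has such a lift only if it fixes at most two branches [LR3, Proposition D].

Injectivity of Ω was proved for $\mathbb P^1$ in [LRW], and in the split case with $\mathfrak g$ of finite or affine type in [LR2]. In [LR3, §1.6] the authors state that the same arguments cover the quasi-split finite and affine types, and they expect injectivity for arbitrary $\mathfrak g$.

The question is older for ordinary quantum loop algebras. Schiffmann [S1] mapped a positive half of $U_v(L\mathfrak g)$ to the Hall algebra of $\mathbb X$ and proved injectivity in finite and affine type. He conjectured it in general [S2, Conjecture 4.29]. Dou, Jiang and Xiao [DJX] constructed a surjection Ξ from the whole algebra $U_v(L\mathfrak g)$, with zero central charge, onto the double composition algebra of $\mathbb X$.

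I know of no earlier injectivity result for these maps in wild type.

### New results

**Theorem A.** The homomorphism Ω is injective for every star-shaped graph, in both the split and the quasi-split case.

**Theorem B.** Let τ be any involution of Γ fixing ⋆. Let $q=q_0^2$, where $q_0\ge t$ is an odd prime power. Then there exist a weighted projective line $\mathbb X$ over $\mathbb F_q$, a Frobenius-semilinear involution ϱ of $\operatorname{coh}\mathbb X$ inducing τ, and an injective homomorphism $U^\imath_v(\Gamma,\tau)\to{}^\imath\mathcal H(\mathbb X,\varrho)$.

**Theorem C.** For every star-shaped graph, Ξ is an isomorphism from $U_v(L\mathfrak g)$ onto the double composition algebra.

Theorem C proves Schiffmann's conjecture when the positive half is understood as a subalgebra of $U_v(L\mathfrak g)$ with zero central charge. I make no claim about separate presentations of that half by generators and relations.

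All three theorems follow from Theorem 3.1, an injectivity criterion valid for arbitrary simply-laced graphs. We also obtain a PBW theorem for $U^\imath_v(\Gamma,\tau)$ (Corollary 6.2).

Besides the existence of Ω and Ξ and basic facts on Hall algebras, the proofs use two external results: Neguţ's shuffle theorem and Stembridge's theorem on supersymmetric polynomials. The criterion is in the spirit of the ideal intersection property of Galois orders [FO]. The use of very high loop modes in Lemma 3.2 resembles an argument of Biswal and Sierra [BS] for affine enveloping algebras.

## 2. The algebras

In §§2–4, $\mathbb K$ is a field of characteristic 0 and $v\in\mathbb K^\times$ is not a root of unity. Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of a finite simple graph. Let τ be an involution of the graph such that $c_{i,\tau i}\neq-1$ for all $i$. Put $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $[x,y]_a=xy-ayx$. We assume that
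$$\text{the matrix }([mc_{ij}])_{i,j}\text{ is invertible for every }m\ge1.\tag{$*$}$$

This matrix equals $[m]\big((v^m+v^{-m})\mathrm{Id}-A\big)$, where $A$ is the adjacency matrix. The eigenvalues of $A$ are algebraic integers, so $(*)$ holds when $v$ is transcendental. It also holds for $v=\sqrt q$, because $(v^m+v^{-m})^2=q^m+2+q^{-m}$ is not an algebraic integer.

### 2.1. Presentation

Let $T=\mathbb K[C^{\pm1},K_i^{\pm1}:i\in I]$. If τ has no fixed point, we also allow the *reduced* variant, in which $T$ is replaced by its quotient by $C=1$ and $K_iK_{\tau i}=1$. In both variants, the polynomial ring
$$D=T[H_{i,m}:i\in I,\ m\ge1]$$
is a domain. Define $\Theta_{i,m}\in D$ by $\Theta_{i,m}=0$ for $m<0$ and
$$(v-v^{-1})\sum_{m\ge0}\Theta_{i,m}u^m=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}u^m\Big).$$

The ıquantum loop algebra $U$ (see [LWZ], [LR3]) is generated by $D$ and elements $B_{i,l}$ for $i\in I$, $l\in\mathbb Z$. Put
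$$Q_{ij}(k,l)=[B_{i,k},B_{j,l+1}]_{v^{-c_{ij}}}-v^{-c_{ij}}[B_{i,k+1},B_{j,l}]_{v^{c_{ij}}},$$
and write $\operatorname{Sym}_{k,l}f(k,l)=f(k,l)+f(l,k)$. The relations say that $C$ is central and that

$$K_iB_{j,l}=v^{c_{\tau i,j}-c_{ij}}B_{j,l}K_i,\qquad [H_{i,m},B_{j,l}]=\tfrac{[mc_{ij}]}{m}B_{j,l+m}-\tfrac{[mc_{\tau i,j}]}{m}B_{j,l-m}C^m,\tag{R1}$$

$$[B_{i,k},B_{j,l}]=\delta_{j,\tau i}\big(K_{\tau i}C^l\Theta_{i,k-l}-K_iC^k\Theta_{\tau i,l-k}\big)\quad\text{if }c_{ij}=0,\tag{R2}$$

$$Q_{ij}(k,l)=0\quad\text{if }j\ne\tau i,\tag{R3}$$

$$Q_{ii}(k,l)=\operatorname{Sym}_{k,l}K_iC^l\big(v^{-2}\Theta_{i,k-l+1}-v^{-4}C\Theta_{i,k-l-1}\big)\quad\text{if }i=\tau i,\tag{R4}$$

and, if $c_{ij}=-1$,

$$\operatorname{Sym}_{k,k'}\big(B_{i,k}B_{i,k'}B_{j,l}-[2]B_{i,k}B_{j,l}B_{i,k'}+B_{j,l}B_{i,k}B_{i,k'}\big)=-\delta_{i,\tau i}\operatorname{Sym}_{k,k'}K_iC^k\,\mathsf R_{k'-k}.\tag{R5}$$

Here
$$\mathsf R_n=[B_{j,l},\Theta_{i,n}]_{v^{-2}}+[2]\sum_{p\ge0}v^{2p}[\Theta_{i,n-2p-1},B_{j,l-1}]_{v^{-2}}C^{p+1}+[2]\sum_{p\ge1}v^{2p-1}[B_{j,l},\Theta_{i,n-2p}]_{v^{-2}}C^p .$$
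We only use that $\mathsf R_n$ is linear in the $B$'s. The algebra $U^\imath_v(\Gamma,\tau)$ is the unreduced $U$ for the graph Γ.

**Remark on (R3).** In [LR3, Definition 5.1], (R3) is printed only for $c_{ij}=-1$. For $c_{ij}=0$ it follows from (R2). The remaining case, $j=i\ne\tau i$, belongs to the standard presentation; see for example [LPWZ, (4.14)].

The map Ω respects this case. At such a vertex, $\Omega(B_{i,l})$ is by construction a fixed multiple of the image of a Drinfeld generator $x^+_{a,l}$ or $x^-_{a,-l}$ of quantum affine $\mathfrak{sl}_{p_r}$ [LR3, §7.1], and (R3) is a Drinfeld relation for these generators. If the printed list is read literally, Theorem A says that $\ker\Omega$ is generated by these instances of (R3).

### 2.2. Generating series

Put $B_i(z)=\sum_lB_{i,l}z^{-l}$ and $\mathcal L_n=D[z_1^{\pm1},\dots,z_n^{\pm1}]$. Formal series in $z_1,\dots,z_n$ with coefficients in $U$ can be multiplied on either side by elements of $\mathcal L_n$. We write CT for the constant term.

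By $(*)$ and the identity $c_{\tau i,j}=c_{i,\tau j}$, an invertible linear change of the $H_{i,m}$ gives polynomial generators $P_{i,m}$ of $D$ over $T$ such that
$$[P_{i,m},B_j(w)]=B_j(w)\big(\delta_{ij}w^m-\delta_{\tau i,j}C^mw^{-m}\big).\tag{1}$$
Hence, for $u\in D$,
$$u\,B_j(w)=B_j(w)\,\sigma_j^w(u).\tag{2}$$
Here $\sigma_j^w$ is the automorphism that fixes $C$ and all formal variables, and sends
$$K_i\mapsto v^{c_{\tau i,j}-c_{ij}}K_i,\qquad P_{i,m}\mapsto P_{i,m}+\delta_{ij}w^m-\delta_{\tau i,j}C^mw^{-m}.$$

By (R2) and (R4), we have $Q_{i,\tau i}(k,l)=C^l\varepsilon_{i,k-l}$ for explicit elements $\varepsilon_{i,n}\in D$. For $n\ge2$ they are
$$\varepsilon_{i,n}=\begin{cases}K_i(v^{-2}\Theta_{i,n+1}-v^{-4}C\Theta_{i,n-1})&\text{if }\tau i=i,\\ K_{\tau i}(C\Theta_{i,n-1}-\Theta_{i,n+1})&\text{if }\tau i\ne i.\end{cases}$$
In particular,
$$\varepsilon_{i,n}\in T^\times H_{i,n+1}+T[H_{i,1},\dots,H_{i,n}]\qquad(n\ge2).\tag{3}$$

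For all $i,j$ we now have
$$(w-v^{-c_{ij}}z)B_i(z)B_j(w)+(z-v^{-c_{ij}}w)B_j(w)B_i(z)=\delta_{j,\tau i}E_i(z,w),\tag{4}$$
where $E_i(z,w)=\sum_{k,l}C^l\varepsilon_{i,k-l}z^{-k}w^{-l}$. This series satisfies $E_i(z,w)(zw-C)=0$. Put
$$\ell_{ij}(z,w)=(w-v^{-c_{ij}}z)(w-z)(zw-C),$$
a polynomial with central coefficients. Multiplying (4) by $(w-z)(zw-C)$ gives
$$B_i(z)B_j(w)\,\ell_{ij}(z,w)=B_j(w)B_i(z)\,\ell_{ji}(w,z).\tag{5}$$

### 2.3. The shuffle theorem

Let $\mathcal F$ be the free $\mathbb K$-algebra on symbols $e_{i,l}$. It is graded by $\mathbb N^I$, by counting the letters of each colour $i$. Let $J$ be the ideal generated by the following elements, with $e$ in place of $B$:

- all $Q_{ij}(k,l)$;
- the left sides of (R2) and (R5).

Thus $\mathcal F/J$ is Drinfeld's positive half $U_v^+(L\mathfrak g)$.

For $\beta\in\mathbb N^I$ with $n=|\beta|$, fix variables $z_1,\dots,z_n$ with colours $i_1,\dots,i_n$, such that $\beta_i$ of them have colour $i$. Let $S_\beta\subset S_n$ be the group of colour-preserving permutations. *Symmetric* will mean $S_\beta$-invariant. For $s\in S_n$ put
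$$e_s=e_{i_{s(1)}}(z_{s(1)})\cdots e_{i_{s(n)}}(z_{s(n)}),\qquad \zeta_s=\prod_{a<b}\frac{z_{s(a)}-v^{-c_{i_{s(a)},i_{s(b)}}}z_{s(b)}}{z_{s(a)}-z_{s(b)}}.$$
Every $x\in\mathcal F_\beta$ can be written as $\sum_s\operatorname{CT}(e_sf_s)$ with Laurent polynomials $f_s$. Its image in the shuffle algebra is the rational function
$$\Upsilon(x)=\sum_{g\in S_\beta}g\Big(\sum_sf_s\zeta_s\Big).$$

**Theorem 2.1 (Neguţ).** The kernel of Υ on $\mathcal F_\beta$ is $J_\beta$.

For generic $v$ this is [N1, Theorem 1.6], which builds on [NSS]. For any $v$ that is not a root of unity, see [N2, Theorems 1.4 and 1.9]. The discussion following Theorem 1.4 there records that the loop Serre relations suffice when all off-diagonal entries are $0$ or $-1$.

Fix a graded complement $W$ of $J$ in $\mathcal F$. Extend Υ $D$-linearly to $\mathcal F\otimes D$. It is then injective on each $W_\beta\otimes D$. Define
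$$\operatorname{ev}:\mathcal F\otimes D\to U,\qquad e_{j_1,l_1}\cdots e_{j_n,l_n}\otimes u\mapsto B_{j_1,l_1}\cdots B_{j_n,l_n}u .$$

**Lemma 2.2.** $\operatorname{ev}(W\otimes D)=U$.

*Proof.* Let $U_{\le n}$ be the right $D$-span of the words of length at most $n$ in the $B$'s. By (2), this is an exhaustive algebra filtration. By (R2)–(R5), ev maps each generator of $J$ of length $n$ into $U_{\le n-2}$. The same therefore holds for every element of $J$ of length $n$. The lemma follows by induction on $n$. ∎

## 3. An injectivity criterion

**Theorem 3.1.** Let $\pi:U\to R$ be an algebra homomorphism such that the composite $D\to U\to R$ is injective. Then π is injective, and $\operatorname{ev}:W\otimes D\to U$ is bijective.

In this section we compute in $\pi(U)$ and omit π from the notation.

**Lemma 3.2.** For all $i_1,\dots,i_n\in I$ and all $0\ne F\in\mathcal L_n$, we have
$$B_{i_1}(z_1)\cdots B_{i_n}(z_n)\,F\ne0 .$$

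*Proof.* We use induction on $n$. The case $n=0$ is the hypothesis on π. For $n\ge1$ write
$$X=B_{i_1}(z_1)\cdots B_{i_{n-1}}(z_{n-1}),\qquad z=z_n,\qquad i=i_n,\qquad j=\tau i,$$
and suppose that $XB_i(z)F=0$.

Multiplying on the right by $B_j(w)$ and using (2) gives
$$XB_i(z)B_j(w)\,\sigma_j^w(F)=0.$$
Multiplying instead on the left by $B_j(w)\prod_{a<n}\ell_{j,i_a}(w,z_a)$ and using (5) gives
$$XB_j(w)B_i(z)\,F\prod_{a<n}\ell_{i_a,j}(z_a,w)=0.$$
By (4), it follows that $XE_i(z,w)G=0$, where
$$G=F\,\sigma_j^w(F)\prod_{a<n}\ell_{i_a,j}(z_a,w).$$

Since $E_i(z,w)(zw-C)=0$, we may replace $G$ by $G_0=G|_{w=C/z}\in\mathcal L_n$. We have $G_0\neq0$, because $\mathcal L_n$ is a domain, $\sigma_j^{C/z}$ is an automorphism of $\mathcal L_n$, and $\ell_{i_a,j}(z_a,C/z)\ne0$ for $a<n$.

Write $G_0=\sum_{k\le d}g_kz^k$ with $g_k\in\mathcal L_{n-1}$ and $g_d\ne0$. Taking the coefficient of $z^{-M}w^0$ in $XE_i(z,w)G_0=0$ gives
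$$X\cdot\sum_{k}\varepsilon_{i,M+k}\,g_k=0 .$$
For large $M$, the variable $H_{i,M+d+1}$ occurs in none of the $g_k$. By (3), the sum is then linear in this variable, with leading coefficient in $T^\times g_d$. So the sum is a nonzero element of $\mathcal L_{n-1}$, contradicting the induction hypothesis. ∎

Let $Z=\mathbb K[C^{\pm1}]\subset T$, and let $\Lambda=Z[p_{i,m}:i\in I,\ m\ge1]$ be a polynomial ring. It acts on $\pi(U)$, with $p_{i,m}$ acting as $[P_{i,m},-]$ and $Z$ acting by multiplication. For $\beta\in\mathbb N^I$, define a $Z$-algebra map $\chi_\beta$ from Λ to the symmetric Laurent polynomials by
$$\chi_\beta(p_{i,m})=\sum_{a:\,i_a=i}z_a^m-\sum_{b:\,i_b=\tau i}(C/z_b)^m .$$
Define $B_s$ like $e_s$. Since $D$ is commutative, (1) gives
$$\lambda\cdot\operatorname{CT}(B_sf)=\operatorname{CT}\big(B_sf\chi_\beta(\lambda)\big)\qquad(\lambda\in\Lambda,\ f\in\mathcal L_n).\tag{6}$$

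**Lemma 3.3.**

(a) If $\gamma_i<\beta_i$ for some $i$, there is $\lambda\in\Lambda$ with $\chi_\gamma(\lambda)=0$ and $\chi_\beta(\lambda)\ne0$.

(b) Put $\rho=\prod_{a,b:\ i_b=\tau i_a}(z_a-C/z_b)$, a nonzero symmetric Laurent polynomial. Then $\chi_\beta(\Lambda)$ contains $\rho h$ for every symmetric $h\in Z[z_1^{\pm1},\dots,z_n^{\pm1}]$.

*Proof.* (a) Define $h_k\in\Lambda$ by $\sum_kh_ku^k=\exp\big(\sum_mp_{i,m}u^m/m\big)$. For $\eta\in\{\beta,\gamma\}$,
$$\sum_k\chi_\eta(h_k)u^k=\frac{\prod_{b:\,i_b=\tau i}(1-Cu/z_b)}{\prod_{a:\,i_a=i}(1-z_au)} .$$
No factor cancels, even if $\tau i=i$. By partial fractions, for $k>|\eta|$ we have $\chi_\eta(h_k)=\sum_{a:\,i_a=i}r_az_a^k$, where the $r_a$ are nonzero rational functions independent of $k$.

Take $M>|\beta|+|\gamma|$ and put $\lambda=\det(h_{M+k+l})_{0\le k,l<\beta_i}$. The map $\chi_\eta$ sends this matrix to
$$V\operatorname{diag}(r_az_a^M)\,V^{\mathsf T},$$
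where $V=(z_a^k)$ is a Vandermonde matrix of size $\beta_i\times\eta_i$. The product is singular for $\eta=\gamma$ and nonsingular for $\eta=\beta$.

(b) Stembridge's theorem [St] states the following in characteristic 0. Suppose a polynomial $f(x;y)$ is symmetric in each of two finite sets of variables, and that $f|_{x_1=y_1=u}$ is independent of $u$. Then $f$ is a polynomial in the sums $\sum_ax_a^m-\sum_by_b^m$ for $m\geq1$. If one set is empty, this is Newton's theorem.

The theorem applies to
$$f=g_i(x)\prod_by_b^M\prod_{a,b}(x_a-y_b)$$
for any symmetric polynomial $g_i$ and any $M\ge0$. Substitute for the $x_a$ the variables of colour $i$, and for the $y_b$ the elements $C/z_b$ with $i_b=\tau i$. The result lies in $\chi_\beta(\Lambda)$. Multiplying over all $i$ shows that
$$\rho\,\prod_ig_i\,\prod_{a=1}^n(C/z_a)^M\in\chi_\beta(\Lambda).$$
Every $\rho h$ as in the statement is a $Z$-linear combination of such elements. ∎

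*Proof of Theorem 3.1.* By Lemma 2.2, it suffices to show that $\pi\circ\operatorname{ev}$ is injective on $W\otimes D$. Suppose that
$$\sum_\gamma\operatorname{ev}(x_\gamma)=0\quad\text{in }R,\tag{7}$$
where the sum is finite and the $x_\gamma\in W_\gamma\otimes D$ are not all zero. Choose β maximal, in the componentwise order, with $x_\beta\ne0$. Write $x_\beta=\sum_s\operatorname{CT}(e_sf_s)$ with $f_s\in\mathcal L_n$.

*Step 1: isolating β.* Every other γ with $x_\gamma\neq0$ satisfies $\gamma_i<\beta_i$ for some $i$. A product of elements from Lemma 3.3(a) gives $\lambda_0\in\Lambda$ with $\chi_\beta(\lambda_0)\ne0$ and $\chi_\gamma(\lambda_0)=0$ for all these γ.

Apply the elements of $\lambda_0\Lambda$ to (7). By (6) and Lemma 3.3(b),
$$\sum_s\operatorname{CT}\big(B_sf_s\,\chi_\beta(\lambda_0)\rho\,h\big)=0\tag{8}$$
for every symmetric $h\in Z[z_1^{\pm1},\dots,z_n^{\pm1}]$.

*Step 2: ordering the currents.* Put
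$$\ell_s=\prod_{a<b}\ell_{i_{s(a)},i_{s(b)}}(z_{s(a)},z_{s(b)}),\qquad\Delta=\prod_{a\ne b}(z_a-z_b).$$
By (5), the series $N=B_s\ell_s$ is independent of $s$. An element $g\in S_\beta$ sends $B_s\ell_s$ to $B_{gs}\ell_{gs}$, so $N$ is symmetric. The product
$$\ell_s\zeta_s=\prod_{a<b}(z_a-v^{-c_{i_a,i_b}}z_b)(z_b-v^{-c_{i_a,i_b}}z_a)(C-z_az_b)$$
is also symmetric and independent of $s$. Put $\Pi=\Delta\ell_s\zeta_s$. Since $\Delta\zeta_s$ is a polynomial, we have $B_s\Pi=N\cdot(\Delta\zeta_s)$.

Replace $h$ by $\Pi h$ in (8), and average over $S_\beta$. We obtain
$$\operatorname{CT}(NFh)=0,\qquad\text{where}\quad F=\chi_\beta(\lambda_0)\,\rho\,\Delta\,\Upsilon(x_\beta)\in\mathcal L_n ,$$
for every symmetric $h$.

*Step 3: conclusion.* The series $NF$ is symmetric. Averaging once more gives $\operatorname{CT}(NFh)=0$ for every Laurent monomial $h$. Hence
$$B_{i_1}(z_1)\cdots B_{i_n}(z_n)\,\ell_{\mathrm{id}}F=NF=0 .$$
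By Lemma 3.2, $F=0$, so $\Upsilon(x_\beta)=0$. Theorem 2.1 now gives $x_\beta=0$, a contradiction. ∎

## 4. Checking injectivity on $D$

The next result lets us verify the hypothesis of Theorem 3.1 without any formula for $\pi(H_{i,m})$.

An *arm* is a sequence of distinct vertices $\mu_0,\dots,\mu_n$ that form an induced path in this order, with $\tau\mu_a\ne\mu_b$ for $a\ne b$. Let $\pi:U\to R$ be a homomorphism, and let $R^0\subset R$ be a subalgebra containing $\pi(D)$. Call the arm *free* if the following two conditions hold.

- $\pi(B_{\mu_a,l})\in R^0$ for all $a\ge1$ and $l\in\mathbb Z$.
- The elements $Y_{a,l}=\pi(B_{\mu_a,0}\cdots B_{\mu_1,0}B_{\mu_0,l})$, for $0\le a\le n$ and $l\in\mathbb Z$, are linearly independent in the right $R^0$-module $R$.

**Proposition 4.1.** Suppose that π is injective on $T$ and that every τ-orbit in $I$ meets a free arm. Then π is injective.

*Proof.* By Theorem 3.1, it suffices to show that $\mathfrak a=\ker(D\to R)$ is zero. We again omit π from the notation. Fix a free arm and put
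$$X_a=B_{\mu_a}(z_a)\cdots B_{\mu_0}(z_0),\qquad V_a=\sum_{b\le a}\sum_lY_{b,l}R^0,\qquad V_{-1}=0 .$$
For $f\in D[z_0^{\pm1},\dots,z_a^{\pm1}]$, let $\bar f=\sum_lf_lz^l$ be the result of substituting $z_b=v^{-b}z$ for all $b$. We claim that
$$\operatorname{CT}(X_af)\equiv\sum_lY_{a,l}f_l\pmod{V_{a-1}}.\tag{9}$$

This is clear for $a=0$, and we proceed by induction. For $1\le b\le a$, relations (4) and (R2) give
$$X_a\,(z_{b-1}-vz_b)=-X_{b-1}\,B_{\mu_a}(z_a)\cdots B_{\mu_b}(z_b)\,(z_b-vz_{b-1}).$$
By induction, the coefficients of $X_{b-1}$ lie in $V_{b-1}$. So the coefficients of the right side lie in $V_{a-1}$. The difference $f-\bar f(z_0)$ belongs to the ideal generated by the elements $z_{b-1}-vz_b$. This proves (9).

Now let $u\in\mathfrak a$ and put $\sigma=\sigma_{\mu_0}^{z_0}\cdots\sigma_{\mu_a}^{z_a}$. By (2),
$$0=u\operatorname{CT}(X_a)=\operatorname{CT}\big(X_a\sigma(u)\big).$$
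By (9) and freeness, every coefficient of $\overline{\sigma(u)}$ lies in $\mathfrak a$.

Suppose $\mathfrak a\neq0$. Choose $0\ne u\in\mathfrak a$ of minimal total degree $d$ in the $P_{i,m}$, and let $u_d$ be its top homogeneous part. We have $d\ge1$, because π is injective on $T$.

The element $\overline{\sigma(u)}$ is obtained from $u$ in two steps. First apply to the coefficients an automorphism θ of $T$, which rescales the $K_i$. Then substitute
$$P_{i,m}\mapsto P_{i,m}+\sum_{b\le a}\big(\delta_{i,\mu_b}v^{-bm}z^m-\delta_{i,\tau\mu_b}C^mv^{bm}z^{-m}\big).$$
For $m\ge1$, the coefficients of $z^m$ and $z^{-m}$ in $\overline{\sigma(u)}$ have degree less than $d$, so they vanish by minimality. Taking their parts of degree $d-1$ and applying $\theta^{-1}$ gives
$$\sum_{b\le a}v^{-bm}\frac{\partial u_d}{\partial P_{\mu_b,m}}=0,\qquad\sum_{b\le a}v^{bm}\frac{\partial u_d}{\partial P_{\tau\mu_b,m}}=0 .$$
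These equations hold for every $a$, every $m$ and every free arm. Hence all partial derivatives of $u_d$ vanish. This contradicts $d\ge1$. ∎

## 5. Proofs of Theorems A and C

We take $\mathbb K=\mathbb C$ and $v=\sqrt q$. Extending scalars does not affect injectivity.

### 5.1. Sheaves

We recall some facts from [GL]. The line bundles on $\mathbb X$ are the sheaves $\mathcal O(\vec x)$, where $\vec x=\sum_rn_r\vec x_r$ and $p_r\vec x_r=\vec c$. The simple sheaves at the $r$-th weighted point are
$$S_{r,a}=\mathcal O(a\vec x_r)/\mathcal O((a-1)\vec x_r),\qquad a\in\mathbb Z/p_r.$$
The group $K_0(\mathbb X)$ has a basis consisting of
$$\alpha_\star=\widehat{\mathcal O},\qquad\alpha_{[r,a]}=\widehat{S_{r,a}}\quad(1\le a<p_r),\qquad\delta=\widehat{\mathcal O(\vec c)}-\widehat{\mathcal O}.$$
Let $L=\mathcal O(\sum_rn_r\vec x_r)$ and let $M$ be a torsion sheaf. Then:

- **(F1)** $\operatorname{Hom}(M,L)=0=\operatorname{Ext}^1(L,M)$.
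- **(F2)** $\operatorname{Hom}(L,S_{r,a})=0$ unless $n_r\equiv a\pmod{p_r}$.
- **(F3)** $\operatorname{Ext}^1(S_{r,a},L)=0$ unless $n_r\equiv a-1\pmod{p_r}$. In that case it is one-dimensional, and the nonsplit extensions have middle term $L(\vec x_r)$.

Our involutions satisfy $\varrho\mathcal O(\vec x)\cong\mathcal O(\tau\vec x)$ and $\varrho S_{r,a}\cong S_{\tau r,a}$, where τ also denotes the induced permutation of the branches.

### 5.2. The ıHall algebra

We use the following description [LR3, §§3.2–3.3]; see [LR1] for $\varrho=\mathrm{id}$. The algebra ${}^\imath\mathcal H(\mathbb X,\varrho)$ has basis $[M]*[K_\alpha]$, where $[M]$ runs over the isomorphism classes of sheaves and $\alpha\in K_0(\mathbb X)$. Let $\langle\ ,\rangle$ be the Euler form and $(\ ,)$ its symmetrization. The product satisfies
$$[K_\alpha]*[K_{\alpha'}]=[K_{\alpha+\alpha'}],\qquad [K_\alpha]*[M]=v^{(\varrho\alpha-\alpha,\widehat M)}[M]*[K_\alpha],\tag{10}$$
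$$[A]*[B]=\sum_{Y\subset B}\ \sum_{f:A\twoheadrightarrow\varrho Y}v^{\nu}\,\big([\ker f]\diamond[B/Y]\big)*[K_{\widehat{\varrho Y}}].\tag{11}$$
Here ⋄ is the ordinary Hall product,
$$[A']\diamond[B']=\sum_{[M]}\frac{|\operatorname{Ext}^1(A',B')_M|}{|\operatorname{Hom}(A',B')|}[M].$$
The integer ν depends only on the Euler pairings among the classes of $A$, $B$, $\ker f$ and $B/Y$. It equals $\langle A,B\rangle$ when $Y=0$. Formula (11) is [LR3, Proposition 3.3], with the maps $A\to\varrho B$ sorted by their image $\varrho Y$.

By its construction [LR3, §7], Ω has the following properties.

- **(Ω1)** $K_i\mapsto[K_{\alpha_i}]$ and $C\mapsto[K_\delta]$.
- **(Ω2)** $B_{\star,l}\mapsto\frac{-1}{q-1}[\mathcal O(l\vec c)]$, and $B_{[r,a],0}$ maps to a nonzero multiple of $[S_{r,a}]$.
- **(Ω3)** $\Theta_{\star,m}\mapsto(q-1)^{-2}v^{1-m}\,\vartheta(0,m\vec c)$ for $m\ge1$, where
$$\vartheta(\vec x,\vec y)=\sum_{0\ne f:\mathcal O(\vec x)\to\mathcal O(\vec y)}[\operatorname{coker}f].$$
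- **(Ω4)** Each generator attached to the $r$-th branch maps to a linear combination of elements $[M]*[K_\alpha]$. Here $M$ is supported at the weighted points $r$ and $\tau r$, and α is a difference of classes of such sheaves.

### 5.3. Proof of Theorem A

We show that any homomorphism satisfying (Ω1)–(Ω4) is injective. By (Ω1), it is injective on $T$.

Let $R^0$ be the span of the $[M]*[K_\alpha]$ with $M$ torsion and α arbitrary. It is a subalgebra by (10) and (11). By (Ω1), (Ω3) and (Ω4), it contains the image of $D$ and of every $B_{[r,a],l}$. By Proposition 4.1, it remains to show that each arm $\star,[r,1],\dots,[r,p_r-1]$ is free.

Let $L$ be a line bundle and $M$ a torsion sheaf. By (11) and (F1), $[L]*[M]$ is a nonzero multiple of $[L\oplus M]$ plus a combination of terms $[L'\oplus M']*[K_\alpha]$. In these terms $L'$ is a line bundle and $M'$ is torsion of smaller length than $M$. By triangularity, the products $[L]*[M]*[K_\alpha]$ are linearly independent. So the isomorphism classes of line bundles are right linearly independent over $R^0$.

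Put $L_{a,l}=\mathcal O(l\vec c+a\vec x_r)$ for $0\le a<p_r$ and $l\in\mathbb Z$. These bundles are pairwise non-isomorphic. Let $0\le b<a<p_r$. By (F2), $\operatorname{Hom}(L_{b,l},S_{\tau r,a})=0$, whether or not $\tau r=r$. Hence $[L_{b,l}]*[S_{r,a}]$ is a nonzero multiple of $[L_{b,l}\oplus S_{r,a}]$. By (F1) and (F3),
$$[S_{r,a}]*[L_{b,l}]\in\mathbb C\,[L_{b,l}]*[S_{r,a}]+\delta_{b,a-1}\,\mathbb C^\times[L_{a,l}].$$
Induction on $a$, using (Ω2), now gives
$$Y_{a,l}\in\mathbb C^\times[L_{a,l}]+\sum_{b<a}[L_{b,l}]*R^0 .\tag{12}$$
Thus the $Y_{a,l}$ are right linearly independent over $R^0$, and the arm is free. ∎

### 5.4. Proof of Theorem C

The algebra $U_v(L\mathfrak g)$ with zero central charge has Drinfeld generators $x^\pm_{i,l}$, $h_{i,\pm m}$ and $\mathsf K_i^{\pm1}$ ([S1, §1.8], [DJX, §3.4]). It is the reduced algebra $U$ for two copies $\Gamma\sqcup\Gamma'$ exchanged by τ. Indeed, the substitution
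$$B_{i,l}=x^+_{i,l},\quad B_{i',l}=x^-_{i,-l},\quad H_{i,m}=h_{i,m},\quad H_{i',m}=-h_{i,-m},\quad K_{i'}=K_i^{-1}=\mathsf K_i$$
turns (R1)–(R5) into Drinfeld's relations.

Let $R$ be the reduced double Hall algebra of $\mathbb X$, with the central element $K_\delta$ set equal to 1. It has the triangular decomposition
$$R=\mathbf H^+\otimes\mathbb C[K_0(\mathbb X)/\mathbb Z\delta]\otimes\mathbf H^-,$$
where $\mathbf H^\pm$ are copies of the Hall algebra with bases $u_M^\pm$. Let $R^0$ be spanned by the $u^+_MK_\alpha u^-_{M'}$ with $M$ and $M'$ torsion. It is a subalgebra, because torsion sheaves form a Serre subcategory.

The map Ξ of [DJX, §5] sends $\mathsf K_i$ to $K_{\alpha_i}$, so it is injective on $T$. It sends $x^+_{\star,l}$ and $x^+_{[r,a],0}$ to nonzero multiples of $u^+_{\mathcal O(l\vec c)}$ and $u^+_{S_{r,a}}$. It sends all $h_{i,\pm m}$ and all branch generators into $R^0$.

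For a line bundle $L$ and a torsion sheaf $M$, (F1) gives $u_L^+u_M^+\in\mathbb C^\times u^+_{L\oplus M}$. Hence the $u_L^+$ are right linearly independent over $R^0$. By (F3), the same induction gives (12) with $u_L^+$ in place of $[L]$.

So the arms $\star,[r,1],\dots,[r,p_r-1]$ of the first copy of Γ are free. They meet every τ-orbit, so Ξ is injective by Proposition 4.1. Its image is the double composition algebra by [DJX]. ∎

## 6. Arbitrary involutions

### 6.1. A semilinear lift

Let $q=q_0^2$ be as in Theorem B. Since $q_0\ge t$, we can choose distinct $\lambda_1,\dots,\lambda_t\in\mathbb F_q$ with $\lambda_r^{q_0}=\lambda_{\tau r}$. Let $\mathbb X$ have these weighted points. Its graded coordinate ring is
$$S=\mathbb F_q[y,y',x_1,\dots,x_t]\big/\big(x_r^{p_r}-y'+\lambda_ry\big)_{r},\qquad\deg x_r=\vec x_r,\quad\deg y=\deg y'=\vec c .$$
The category $\operatorname{coh}\mathbb X$ is the quotient of the category of finitely generated graded $S$-modules by those of finite length.

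Consider the ring involution of $S$ that acts on scalars by $c\mapsto c^{q_0}$, fixes $y$ and $y'$, and sends $x_r$ to $x_{\tau r}$. Twisting modules by it, and their gradings by τ, defines an involution ϱ of $\operatorname{coh}\mathbb X$.

This involution is $\mathbb F_{q_0}$-linear. The general construction of [LR3, §3] therefore applies to $\operatorname{coh}\mathbb X$, regarded as a hereditary $\mathbb F_{q_0}$-linear category, and defines ${}^\imath\mathcal H(\mathbb X,\varrho)$. Passing from $\mathbb F_q$ to $\mathbb F_{q_0}$ doubles the Euler form and replaces $v$ by $\sqrt v$. So (10) and (11) hold unchanged.

### 6.2. Changing the involution

Let ϱ and ϱ′ be two involutions of the category of coherent sheaves on a weighted projective line, and suppose they agree on $K_0$. Identify the two ıHall algebras as vector spaces through their bases. Call a finite sum $b=\sum_Bc_B[B]$ *good* if
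$$\sum_Bc_B\sum_{Y\subset B}[B/Y]\otimes[\varrho Y]=\sum_Bc_B\sum_{Y\subset B}[B/Y]\otimes[\varrho'Y].\tag{13}$$
These are formal sums, in which each pair of isomorphism classes occurs finitely often.

**Lemma 6.1.** Any noncommutative polynomial in good elements and elements $[K_\alpha]$ has the same value in the two algebras.

*Proof.* By (10), left multiplication by $[K_\alpha]$ is the same operator in both algebras, and so is right multiplication. In (11), the inner sum depends only on $A$ and on the isomorphism classes of $B/Y$ and $\varrho Y$. Note that these determine $\widehat B$, and in the same way for both involutions. So right multiplication by a good element is also the same operator in both algebras. Apply these right multiplication operators successively to 1. ∎

### 6.3. Proof of Theorem B

The idea is to check the relations on one orbit of branches at a time, where a linear lift of τ exists.

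*Step 1: restricting to one orbit.* Let $O$ be a τ-orbit of branches. Let $\Gamma_O$ consist of ⋆ and the branches in $O$. Let $S_O\subset S$ be the $\mathbb F_q$-subalgebra generated by $y$, $y'$ and the $x_r$ with $r\in O$. It is the coordinate ring of a weighted projective line $\mathbb X_O$, and ϱ also acts on $\operatorname{coh}\mathbb X_O$.

The ring $S$ is free over $S_O$, with basis the monomials $\prod_{r\notin O}x_r^{a_r}$, $0\le a_r<p_r$. Hence $-\otimes_{S_O}S$ induces an exact functor $\operatorname{coh}\mathbb X_O\to\operatorname{coh}\mathbb X$. Its right adjoint, restriction to the grading group of $S_O$, is exact, and the unit of the adjunction is an isomorphism. So the functor preserves Hom and $\operatorname{Ext}^1$, and it is injective on $K_0$. It also commutes with ϱ. By (10) and (11), it induces an algebra embedding
$${}^\imath\mathcal H(\mathbb X_O,\varrho)\hookrightarrow{}^\imath\mathcal H(\mathbb X,\varrho).\tag{14}$$
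This embedding preserves the elements $[\mathcal O(l\vec c)]$, $\vartheta(0,m\vec c)$, and $[S_{r,a}]$ for $r\in O$.

*Step 2: a linear involution of $\mathbb X_O$.* There are two cases.

- If $O=\{r\}$, then $S_O=\mathbb F_q[x_r,y]$. Put $\varrho'=\mathrm{id}$.
- If $O=\{r,\tau r\}$ has two elements, then $S_O=\mathbb F_q[x_r,x_{\tau r}]$. Let ϱ′ be induced by the $\mathbb F_q$-linear exchange of the two variables.

In both cases the theorem of Lu and Ruan gives a homomorphism
$$\Omega_O:U^\imath_v(\Gamma_O,\tau)\to{}^\imath\mathcal H(\mathbb X_O,\varrho').$$
In the first case the weight type is $(p_r,1)$. The theorem for this type follows from the one for type $(p_r,2)$ by an embedding as in (14).

*Step 3: passing from ϱ′ to ϱ.* Both involutions send $\mathcal O(\vec x)$ to $\mathcal O(\tau\vec x)$, so they agree on $K_0$. Nonzero subsheaves of a line bundle are line bundles, so $[\mathcal O(l\vec c)]$ is good.

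A sheaf supported on $O$ is a direct sum of uniserial sheaves, each determined by its top and its length. So ϱ and ϱ′ agree on the isomorphism classes of such sheaves, and each such class is good.

Finally consider $\vartheta(0,m\vec c)$. A nonzero map $f:\mathcal O\to\mathcal O(m\vec c)$ together with a subsheaf of $\operatorname{coker}f$ amounts to a pair of nonzero maps $\mathcal O\to\mathcal O(\vec x)\to\mathcal O(m\vec c)$, up to $\operatorname{Aut}\mathcal O(\vec x)=\mathbb F_q^\times$. Both involutions carry $\vartheta(0,\vec x)$ to $\vartheta(0,\tau\vec x)$. Hence both sides of (13) equal
$$\frac1{q-1}\sum_{\vec x}\vartheta(\vec x,m\vec c)\otimes\vartheta(0,\tau\vec x),$$
and $\vartheta(0,m\vec c)$ is good.

Use the $\Theta_{i,m}$ as generators in place of the $H_{i,m}$. By (Ω1)–(Ω4) and Lemma 6.1, the images of the generators under $\Omega_O$ also satisfy the defining relations in ${}^\imath\mathcal H(\mathbb X_O,\varrho)$. By (14), they satisfy them in ${}^\imath\mathcal H(\mathbb X,\varrho)$.

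*Step 4: gluing.* The images of $C$ and of the generators at ⋆ do not depend on $O$. So every generator of $U^\imath_v(\Gamma,\tau)$ now has a well-defined image, and all relations whose vertices lie in a single $\Gamma_O$ hold.

The remaining relations involve branches from two different orbits, and they hold as soon as the corresponding generators commute. Torsion sheaves with disjoint supports have no Hom or $\operatorname{Ext}^1$ between them. So the required commutativity follows from (Ω4), (10) and (11).

We obtain a homomorphism $U^\imath_v(\Gamma,\tau)\to{}^\imath\mathcal H(\mathbb X,\varrho)$ satisfying (Ω1)–(Ω4). It is injective by §5.3. ∎

### 6.4. A PBW theorem

**Corollary 6.2.** Let Γ be any star-shaped graph and τ any involution fixing ⋆. Let $U=U^\imath_v(\Gamma,\tau)$ over $\mathbb Q(v)$, with $v$ an indeterminate. Then:

1. $D$ embeds in $U$, and $\operatorname{ev}:W\otimes D\to U$ is bijective. Thus any monomial basis of $U_v^+(L\mathfrak g)$ gives a basis of $U$ as a right $D$-module.
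2. Every nonzero two-sided ideal of $U$ has nonzero intersection with $D$.

*Proof.* Suppose that $0\ne u\in D$ vanishes in $U$. In the free algebra on the generators, write a lift of $u$ as a finite sum of two-sided multiples of the defining relations. This identity involves only finitely many rational functions of $v$.

For a sufficiently large odd prime power $q_0$, none of these functions has a pole at $v=q_0$, and $u|_{v=q_0}\ne0$. Then $u|_{v=q_0}$ vanishes in the specialized algebra. But the proof of Theorem B, through Proposition 4.1, shows that $D$ maps injectively to the ıHall algebra at $v=q_0$. This contradiction shows that $D$ embeds in $U$.

Part 1 now follows from Theorem 3.1 with $\pi=\mathrm{id}$. For part 2, let $\mathcal J$ be an ideal with $\mathcal J\cap D=0$. Theorem 3.1, applied to $U\to U/\mathcal J$, gives $\mathcal J=0$. ∎
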